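\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Div}{div}
\newcommand{\vol}{\,\mathrm{vol}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mV}{\mathcal{V}}
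\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sV}{\mathsf{V}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{step}{Step}

\begin{document}

\title{Local secondary invariants and the weak Hirachi conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{secondary CR invariant; Hirachi conjecture; Lie algebra cohomology}
\subjclass[2020]{Primary 32V05}

\begin{abstract}
We classify the local secondary invariants of Case and Takeuchi in all CR dimensions $n\geq2$: they are the sums of a local CR invariant and the double divergence of a natural trace-free Hermitian tensor. We deduce that the weak Hirachi conjecture of Case and Takeuchi fails in each of these dimensions. In fact, every nonzero $\mI^\prime$-curvature is a counterexample, even when only pseudo-Einstein contact forms are considered.
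\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Alexakis~\cite{Al} proved that a Riemannian scalar invariant with conformally invariant integral is the sum of a multiple of the $Q$-curvature, a local conformal invariant, and a divergence. In CR geometry the place of the $Q$-curvature is taken by the $Q^\prime$-curvature~\cite{CY,Hi14}. Its integral is a \emph{secondary CR invariant}, meaning that it takes the same value for all pseudo-Einstein contact forms. Hirachi~\cite{Hi14} conjectured that any natural scalar invariant whose integral has this property is the sum of a multiple of $Q^\prime$, a local CR invariant, and a divergence.

The known counterexamples are the $\mI^\prime$-curvatures. The first was introduced by Case and Gover~\cite{CG} in CR dimension $n=2$, and Reiter and Son~\cite{RS} showed that it violates the conjecture. For all $n\geq2$, Case and Takeuchi~\cite{CT} and Marugame~\cite{Ma1} attached a curvature $\mI_\Phi^\prime$ to each invariant polynomial $\Phi$ of degree $n$. Case and Takeuchi proved that $\mI_\Phi^\prime$ is a counterexample when $\Phi$ is the determinant or a product of traces $\tr A^k$, $k\geq2$~\cite[Theorems~1.5 and~1.6]{CT}. Their method is to show that $\int\mI_\Phi^\prime$ changes when one leaves the class of pseudo-Einstein contact forms, so it does not exclude a decomposition valid within that class.

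Case and Takeuchi also proposed a repair of the conjecture. Write $\mathrm{vol}=\theta\wedge d\theta^n$ and let $\mP$ be the space of CR pluriharmonic functions. Following~\cite[Definition~9.1]{CT}, a homogeneous natural scalar invariant $J$ is a \emph{local secondary invariant} if, on every closed CR manifold $M^{2n+1}$ and for every $u\in\mP$, the integral $\int_M uJ\vol$ is the same for all pseudo-Einstein contact forms.

\begin{conjecture}[Weak Hirachi conjecture, {\cite[Conjecture~9.2]{CT}}]
\label{conj:weak}
Whenever a natural scalar invariant $I$ integrates to a secondary CR invariant, it can be written, for some $c\in\bR$, as
\begin{equation}
\label{eqn:weak}
 I=cQ^\prime+(\textup{local secondary invariant})+(\textup{divergence}).
\end{equation}
\end{conjecture}

They showed that $\mI_\Phi^\prime$ itself is not a local secondary invariant for the above products of traces~\cite[Proposition~9.3]{CT}, and left open whether a divergence can correct this. Our first result answers that question for every $n$ and every $\Phi$.

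\begin{theorem}
\label{thm:counter}
Let $n\geq2$ and let $\Phi$ be an invariant polynomial of degree $n$. The following are equivalent:
\begin{enumerate}
\item $\mI_\Phi^\prime$ has a decomposition~\eqref{eqn:weak} valid on all pseudo-Einstein manifolds;
\item $\Phi(A)$ is divisible by $\tr A$;
\item $\mI_\Phi^\prime$ vanishes identically.
\end{enumerate}
In particular, Conjecture~\ref{conj:weak} is false for all $n\geq2$.
\end{theorem}

Thus the $\mI^\prime$-curvatures span a space of dimension $p(n)-p(n-1)$ modulo the right-hand side of~\eqref{eqn:weak}, where $p$ is the partition function. Theorem~\ref{thm:counter} strengthens the conclusion of Case and Takeuchi in three ways: it covers all $\Phi$, it uses only pseudo-Einstein contact forms, and it allows arbitrary local secondary invariants.

Our second result, which is the main step, determines all local secondary invariants. Only weight $-n-1$ is of interest, since in any other weight constant rescalings of $\theta$ force $\int uJ\vol=0$.

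\begin{theorem}
\label{thm:classify}
Let $n\geq2$. A natural scalar invariant $J$ of weight $-n-1$ is a local secondary invariant if and only if there are a local CR invariant $W$ and a natural trace-free Hermitian tensor $E_{\alpha\bar\beta}$ such that
\[ J=W+\nabla^\alpha\nabla^{\bar\beta}E_{\alpha\bar\beta} \]
on all pseudo-Einstein manifolds of dimension $2n+1$.
\end{theorem}

Our third result concerns the closed $2n$-form $\xi^\Phi$ which governs the transformation law of $\mI_\Phi^\prime$; see Section~\ref{sec:bg}. This form is exact on every closed pseudo-Einstein manifold~\cite{CT}. We show that there is no local formula for a primitive.

\begin{theorem}
\label{thm:xi}
Let $n\geq2$. If $\Phi(A)$ is not divisible by $\tr A$, then there is no natural form $\gamma$ such that $\xi^\Phi=d\gamma$ on all pseudo-Einstein manifolds.
\end{theorem}

The closest earlier classification is due to Marugame~\cite{Ma2}. For $n=2$ he listed all scalar invariants of weight $-3$ modulo divergences and found those whose integrals are secondary CR invariants. Further secondary invariants, and their variations, are studied in~\cite{Ma1,Ta,Hi26}. As far as we know, these works do not treat local secondary invariants.

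We argue by induction on the degree in the curvature, in the manner of Fefferman~\cite{Fe} and Bailey, Eastwood, and Graham~\cite{BEG}. This reduces each question to one about multilinear differential operators on the Heisenberg group, which we answer by Lie algebra cohomology. Our vanishing arguments adapt the index counting of Gelfand and Fuks for formal vector fields and Bott's vanishing argument (see~\cite{Fu}), and they use Kostant's theorem~\cite{Ko}. Cohomological methods were applied to related problems in conformal geometry by Boulanger~\cite{Bo}.

Section~\ref{sec:bg} fixes conventions and states the results we quote. Section~\ref{sec:flat} sets up the linearization. Section~\ref{sec:closed} studies closed natural forms and proves Theorem~\ref{thm:xi}. Section~\ref{sec:functionals} classifies the invariant functionals of the flat model. Theorems~\ref{thm:classify} and~\ref{thm:counter} are proved in Sections~\ref{sec:classify} and~\ref{sec:counter}, and Section~\ref{sec:conclusion} discusses their scope.

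\section{Background}
\label{sec:bg}

Throughout, $n\geq2$ and CR manifolds are strictly pseudoconvex. We use the notation of~\cite{CT}. In particular $S_{\alpha\bar\beta\gamma\bar\sigma}$ is the Chern tensor, $A_{\alpha\beta}$ is the torsion, and $P=R/(2n+2)$.

\subsection{Natural tensors}

A \emph{natural tensor} is a linear combination of partial contractions of products of the Levi form, the Tanaka--Webster curvature and torsion, and their covariant derivatives. A \emph{natural form} has natural coefficients in an admissible coframe. We allow complex coefficients in the proofs. Identities between natural tensors are understood on pseudo-Einstein manifolds. Such identities split into parts which are homogeneous in $\theta$, so we only consider natural forms which are unchanged by constant rescalings of $\theta$.

A scalar $J$ has weight $-n-1$ if $J\vol$ is such a form. It is a \emph{local CR invariant} if $J\vol$ is independent of the contact form, and a \emph{divergence} if $J\vol$ is the exterior derivative of a natural form.

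We need three facts due to Lee~\cite{Le}. A real function $u$ is in $\mP$ exactly when $u_{\alpha\bar\beta}$ is a multiple of the Levi form. If $\theta$ is pseudo-Einstein, then $e^\Upsilon\theta$ is pseudo-Einstein exactly when $\Upsilon\in\mP$. Finally, $\theta$ is pseudo-Einstein exactly when it is locally volume-normalized by a closed $(n+1,0)$-form. CR manifolds are formally embeddable. Hence every finite jet of a pseudo-Einstein structure is realized by a hypersurface $M\subset\bC^{n+1}$ with the contact form $\theta_M$ normalized by the standard holomorphic volume form.

\subsection{The $\mI^\prime$-curvatures}

An \emph{invariant polynomial} of degree $n$ is a real polynomial $\Phi$ in $\tr A,\dotsc,\tr A^n$ which is homogeneous of degree $n$ in $A$. It can be evaluated on matrices of any size. Since $\tr A^2,\dotsc,\tr A^n$ freely generate the invariants of $\fsl_n$, we have $\Phi|_{\fsl_n}=0$ if and only if $\tr A$ divides $\Phi$.

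Case and Takeuchi define natural tensors $c_\Phi(S)$, $X_\alpha^\Phi$, and $\mI_\Phi^\prime$ by applying the polarization of $\Phi$ to trace-free curvature tensors. All three therefore vanish when $\Phi|_{\fsl_n}=0$. By~\cite[Theorems~1.2--1.4]{CT}, the function $\nabla^\alpha X_\alpha^\Phi$ is a local CR invariant, the integral of $\mI_\Phi^\prime$ is a secondary CR invariant, and
\begin{equation}
\label{eqn:transform}
 (\mI_\Phi^\prime\vol)^{e^\Upsilon\theta}=\bigl(\mI_\Phi^\prime+2\Real X_\alpha^\Phi\Upsilon^\alpha\bigr)\vol .
\end{equation}
The form $\xi^\Phi=2\Real X_\alpha^\Phi\,\theta\wedge\theta^\alpha\wedge d\theta^{n-1}$ is closed. The proof of~\cite[Proposition~4.1]{CT} gives
\begin{equation}
\label{eqn:chern}
 \Phi(i\Xi)=\frac{1}{n!}\,d\bigl(c_\Phi(S)\,\theta\wedge d\theta^{n-1}\bigr)-\frac{n}{(n-1)!}\,\xi^\Phi ,
\end{equation}
where $\Xi$ is the middle block of the CR tractor curvature. That curvature is block triangular with diagonal blocks $0,\Xi,0$, and it is the restriction of the curvature of Fefferman's ambient metric~\cite[Sections~2 and~6]{Ma1}. Thus $\Phi(i\Xi)$ is the restriction of an ambient characteristic form.

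\subsection{Weyl invariants}

Give $\bC^{n+2}$ a Lorentzian Hermitian form and fix a null vector $e_0$. Let $\mR$ be the space of lists $(R^{p,q})_{p,q\geq2}$ of trace-free tensors of type $(p,q)$, symmetric in each group of indices, such that
\[ \overline{R^{p,q}}=R^{q,p},\qquad e_0\lrcorner R^{p,q}=(2-p)R^{p-1,q}. \]
The stabilizer of $\bC e_0$ in $SU(n+1,1)$ acts on $\mR$ as it does on the derivatives at $e_0$ of a function homogeneous of degree $(1,1)$.

\begin{theorem}[\cite{BEG,Fe}; see also~{\cite[Theorem~3 and Section~5]{Hi00}}]
\label{thm:BEG}
Every polynomial on $\mR$ which transforms by a character of this stabilizer is a linear combination of complete contractions of products $R^{p_1,q_1}\otimes\dotsm\otimes R^{p_j,q_j}$. If $\sum(p_i-1)=n+1$, the same contraction of the covariant derivatives of the ambient curvature is a local CR invariant of weight $-n-1$.
\end{theorem}

\section{Linearization at the flat model}
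\label{sec:flat}

\subsection{The Lie algebra}

Let $\rho=\Imag w-\lvert z\rvert^2$ on $\bC^n\times\bC$ and let $\bH=\{\rho=0\}$ be the Heisenberg group. Consider the sums $\xi+\bar\eta$ of a holomorphic and an antiholomorphic polynomial vector field which are tangent to $\bH$. They form the Lie algebra
\[ \fg=\fg_-\oplus\fg_0\oplus\fp_+\cong\fsl_{n+2}(\bC),\qquad\fp:=\fg_0\oplus\fp_+ . \]
Here $\fg_-$ is spanned by $Z_\alpha=\partial_{z^\alpha}-2i\bar z^\alpha\partial_{\bar w}$, the conjugates $Z_{\bar\alpha}$, and $T=\partial_w+\partial_{\bar w}$. The subalgebra $\fg_0$ is the Lie algebra of the group $G_0=GL_n\times GL_1$, which acts linearly on $(z,w)$.

The center of $G_0$ bigrades all modules below. We normalize the bigrading so that $Z_\alpha$, $Z_{\bar\alpha}$, and $T$ have \emph{bidegrees} $(1,0)$, $(0,1)$, and $(1,1)$; then $\fp_+$ has the opposite bidegrees. Bidegrees are compared componentwise, and the \emph{total degree} is the sum of the two components. A vector is \emph{primary} if $\fp_+$ annihilates it.

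Sorting by whether $\xi$ is constant, linear, or quadratic gives a second decomposition $\fg=\fu\oplus\fl\oplus\fu^-$, with $\fu=\langle Z_\alpha,T\rangle$ and $\fl=\mathfrak{gl}(\fu)$. Put $\fv=\langle Z_{\bar\alpha}\rangle\subset\fl$ and $\fq=\fl\oplus\fu^-=\fp\oplus\fv$.

We write $H^m(B)=H^m(\fg,\fg_0;B)$ for a module or a bounded complex $B$. Let $x\in\fu^\ast\wedge(\fu^-)^\ast$ be the invariant cocycle generating $H^\ast(\fg,\fl;\bC)=H^\ast(\bC P^{n+1})$, and let $y$ be its conjugate. We use the following standard facts~\cite{Fu,KV}, together with their conjugates.

\begin{enumerate}
\item[(C1)] $H^\ast(\bC)$ is the cohomology of a flag manifold of real dimension $4n+2$. It has the basis $x^ay^b$ with $a\leq n+1$ and $b\leq n$. If $\dim B<\infty$, then $H^\ast(B)=H^\ast(\bC)\otimes B^{\fg}$, and likewise for the pair $(\fg,\fl)$.

\item[(C2)] (Leray--Hirsch.) If $B$ consists of $\fg$-modules which are direct sums of finite-dimensional simple $\fl$-modules, then $H^\ast(B)=\bigoplus_{b=0}^ny^bH^\ast(\fg,\fl;B)$.

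\item[(C3)] (Shapiro's lemma with Poincar\'e duality.) If $(\mathfrak t,\mathfrak s,\mathfrak r)$ is $(\fg,\fp,\fg_0)$, $(\fg,\fq,\fl)$, or $(\fg_-,\fv,0)$, and $e=\dim\mathfrak t/\mathfrak s$, then
\[ H^m\bigl(\mathfrak t,\mathfrak r;U(\mathfrak t)\otimes_{U(\mathfrak s)}B\bigr)=H^{m-e}\bigl(\mathfrak s,\mathfrak r;\Lambda^e(\mathfrak t/\mathfrak s)^\ast\otimes B\bigr). \]
Moreover, induction commutes with tensoring by a $\mathfrak t$-module.

\item[(C4)] If $B$ is free over $U(\fg_-)$, then $H^m(\fg_-;B)=0$ for $m\leq2n$. If $B$ is also a $\fg$-module, the Hochschild--Serre spectral sequence of $\fg_-\oplus\fg_0$ shows that $H^m(B)=0$ for $m\leq2n$ and that $H^{2n+1}(B)$ embeds in $H^{2n+1}(\fg_-;B)\cong B/\fg_-B$.
\end{enumerate}

\subsection{Modules of jets}

Let $\mE_0$ be the polynomial functions on $\bH$. Let $\mE_1$ be the polynomial sections of the normal bundle, trivialized by $d\rho$. Let $\mO_0$ and $\mO_1$ be the holomorphic polynomial functions and vector fields, and set $F_0=\bC$ and $F_1=\fg$. For $k\in\{0,1\}$ there is an exact sequence of $\fg$-modules
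\[ 0\to F_k\to\mO_k\oplus\overline{\mO}_k\to\mE_k , \]
whose last map is $(f,\bar g)\mapsto(f+\bar g)|_\bH$ or $(\xi,\bar\eta)\mapsto(\xi+\bar\eta)\rho|_\bH$. We call the elements of its image \emph{trivial}. The graded dual is a complex
\[ K_k=\bigl[\mM_k\to\mX_k\oplus\mY_k\to F_k^\ast\bigr] \]
in degrees $0,1,2$. It is a resolution of the annihilator $\mV_k\subset\mM_k$ of the trivial elements. The module $\mM_k$ is induced from a character of $\fp$. The modules $\mX_0=\Sym\fu$ and $\mX_1=\Sym\fu\otimes\fu^\ast$ are induced from $\fq$.

Evaluation at the origin identifies tensor products of these modules with spaces of left-invariant multilinear differential operators on $\bH$. The algebra $\fg_-$ acts by differentiating the output. Form-valued operators are $\fg_-$-cochains, and $\fg$-equivariant ones are $(\fg,\fp)$-cochains. An element of $\mM_k\otimes B$ lies in $\fg_-(\mM_k\otimes B)$ exactly when it integrates to zero whenever its first argument has compact support.

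A tensor product of the above modules and finite-dimensional ones is called
\begin{itemize}
\item \emph{free} if it has a factor $\mM_k$, or both a factor $\mX_k$ and a factor $\mY_{k'}$;
\item \emph{finite} if it is finite-dimensional;
\item \emph{holomorphic} (resp.\ \emph{antiholomorphic}) if it is not free and has a factor $\mX_k$ (resp.\ $\mY_k$).
\end{itemize}
Free products are free over $U(\fg_-)$. In the second case this is because $\mX_k$ is induced from $\fv$ as a $\fg_-$-module, while $\mY_{k'}$ is free over $U(\fv)$.

Let $\mH^{p,q}$ be the harmonic polynomials of type $(p,q)$ in $z$. Then
\[ \mE_k=\bigoplus_{p,q,a,b}\mH^{p,q}w^a\bar w^b , \]
and the dual of a summand has bidegree $(p+a+b-k,\,q+a+b-k)$. The trivial elements are spanned by the restrictions of polynomials of degree at most $k$ in $(z,w)$ or in $(\bar z,\bar w)$. Hence they form the summands with $\min(p+a,q+b)\leq k$.

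We also need an ambient description. Use the coordinates $\zeta^0(1,z,w)$ on $\bC^{n+2}$, with basis $e_0,e_\alpha,e_\infty$ and Hermitian form $\varrho=\lvert\zeta^0\rvert^2\rho$. An element $\phi\in\mE_k$ is a function of homogeneity $(k,k)$ on the null cone. If $\varrho^lg$ has this homogeneity, then the suitably normalized Laplacian satisfies
\[ \Delta(\varrho^lg)\equiv l(n+2k+1-l)\varrho^{l-1}g\mod\varrho^l . \]
So $\phi$ has a homogeneous extension $\tilde\phi$, unique modulo $\varrho^{n+2k+1}$, with $\Delta\tilde\phi=O(\varrho^{n+2k})$.

In bidegrees at most $(n+k,n+k)$, the trace-free parts in $(z,\bar z)$ of
\begin{equation}
\label{eqn:basis}
 \partial_z^p\partial_{\bar z}^q\partial_w^a\partial_{\bar w}^b\tilde\phi(e_0)
\end{equation}
are well defined and form a basis of $\mM_k$. They span because the Laplace equation eliminates traces, and their number is right. If $\phi$ is trivial, then $\tilde\phi$ can be chosen with $\partial^{k+1}\bar\partial^{k+1}\tilde\phi=0$; for $k=1$, apply divergence-free homogeneous lifts of $\xi$ and $\bar\eta$ to $\varrho$. Counting again, the basis elements with $p+a>k$ and $q+b>k$ form a basis of $\mV_k$ in these bidegrees.

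Let $\tau$ be the Chevalley involution of $\fg$. It preserves $\fg_0$ and exchanges $\fg_-$ and $\fp_+$.

\begin{lemma}
\label{lem:V}
The module $\mV_k$ is generated under $\fg_-$ by its part of bidegree $(1,1)$, which is dual to $\mH^{k+1,k+1}$. It carries a bilinear form such that
\[ \langle Yv,v'\rangle+\langle v,\tau(Y)v'\rangle=0\quad\text{for all }Y\in\fg, \]
and this form is nondegenerate in each bidegree at most $(n,n)$.
\end{lemma}

\begin{proof}
The dual of $\mV_k/\fg_-\mV_k$ is the space of $\fg_-$-invariants in $\mE_k$ modulo trivial elements. By $GL_n$-symmetry it suffices to consider an invariant $(z^1)^p(\bar z^2)^qh(w,\bar w)$ with no trivial monomials. The fields $Z_2$ and $Z_{\bar1}$ send it to nonzero constant multiples of $(z^1)^p(\bar z^2)^{q+1}h_{\bar w}$ and $(z^1)^{p+1}(\bar z^2)^qh_w$. These have no trivial monomials, so $h$ is constant. Applying $Z_1$ and $Z_{\bar2}$ then gives $p=q=k+1$. This proves the first claim.

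It follows that $\mV_k$ is a highest weight module. It therefore has a Shapovalov form, which is nondegenerate in bidegree $(1,1)$ and whose radical is a submodule. Since $\fp_+$ lowers bidegrees, it remains to show that a nonzero primary vector of bidegree at most $(n,n)$ has bidegree $(1,1)$.

Set $D_{p,q,a,b}(\phi)=\partial_{z^1}^p\partial_{\bar z^2}^q\partial_w^a\partial_{\bar w}^b\tilde\phi(e_0)$. By symmetry we may take the primary vector to be $\sum_{a+b=l}c_{ab}D_{p,q,a,b}$. For each $\beta$ there is an element of $\fp_+$ which acts by $e_\infty\mapsto e_\beta$ and $\bar e_\beta\mapsto2i\bar e_0$ and kills the other basis vectors. For $\beta=1$ it sends $D_{p,q,a,b}$ to $\pm aD_{p+1,q,a-1,b}$. This element and its conjugate for $\beta=2$ force $l=0$, so $p,q>k$. For $\beta=2$ it sends $D_{p,q,0,0}$ to $\pm2iq(k+1-q)D_{p,q-1,0,0}$, by homogeneity. Thus $q=k+1$, and similarly $p=k+1$.
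\end{proof}

\subsection{Curvature classes}

The trace-free part of $\partial^k\bar\partial^k\tilde\phi$ is an $F_k$-valued function of homogeneity zero. Let $\kappa_k(\phi)$ be the pullback to $\bH$ of the $(1,1)$-form obtained by applying $\partial\bar\partial$ to this function. It is well defined because $n+2k+1>2k+2$. It is closed, $\fg$-equivariant, and zero for trivial $\phi$. Hence $\kappa_k$ is a cocycle in $C^2(\fg,\fp;F_k\otimes\mV_k)$.

The Laplace equation is the linearization of Fefferman's Monge--Amp\`ere equation. So for $k=1$, up to a constant factor, the tensors $\partial^p\bar\partial^q\tilde\phi$ with $p,q\geq2$ are the linearizations of the ambient curvature and its covariant derivatives~\cite{Fe}. In particular, $\kappa_1$ is a nonzero multiple of the linearized tractor curvature.

For a cochain $\alpha$ with values in $B$, let $\alpha^\tau=\alpha\circ\tau$. It takes values in the twisted module $B^\tau$.

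\begin{lemma}
\label{lem:kappa}
\begin{enumerate}
\item Pairing the factors in $\mV_k$ gives a class $\langle\kappa_k\wedge\kappa_k^\tau\rangle$ in $H^4(F_k\otimes F_k^\tau)$ which is $xy$ times a nonzero invariant of $F_k\otimes F_k^\tau$.
\item In $H^2(F_k\otimes K_k)$, the class of $\kappa_k$ is a nonzero multiple of the class of $\mathrm{id}\in F_k\otimes F_k^\ast$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C1) and Schur's lemma, the class in (1) is a generator of $(F_k\otimes F_k^\tau)^\fg$ times some $e=c_1x^2+c_2xy+c_3y^2$. Since $\kappa_k$ comes from a $(1,1)$-form, it vanishes on $\fq\times\fq$. Each of its terms therefore has a factor in $\fu^\ast$, and $x^{n+1}\wedge\kappa_k=0$. Hence $c_3x^{n+1}y^2=0$, and $c_3=0$ by (C1). Likewise $c_1=0$.

To see that $e\neq0$, filter the complex
\[ C^\ast(\fg,\fg_0;F_k\otimes F_k^\tau)=\bigl((\Lambda\fg_-^\ast\otimes F_k)\otimes(\Lambda\fp_+^\ast\otimes F_k^\tau)\bigr)^{\fg_0} \]
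by the total degree of the first factor. The differentials of the two factors preserve this degree, and all other parts of the differential lower it. The first page is therefore $(H^\ast(\fg_-;F_k)\otimes H^\ast(\fp_+;F_k^\tau))^{\fg_0}$. The two cohomologies are dual $\fg_0$-modules degree by degree, and they are multiplicity free by Kostant's theorem~\cite{Ko}. So the page lies in even degrees and the spectral sequence degenerates.

Write $\kappa_k=\sum\kappa_v\otimes v$ in a homogeneous basis of $\mV_k$. The top part of our cocycle is $\sum\langle v,v'\rangle\kappa_v\wedge\kappa_{v'}^\tau$, summed over $v,v'$ of bidegree $(1,1)$. These $\kappa_v$ are $\fg_-$-cocycles spanning a copy of $\mH^{k+1,k+1}$. That $GL_n$-module does not occur in $\fg_-^\ast\otimes F_k$, so their classes in $H^2(\fg_-;F_k)$ are independent. Thus the top part is nonzero on the first page, which proves (1).

By (C2) and (C3), the terms of $F_k\otimes K_k$ in degrees $0$ and $1$ have no cohomology below degree $n+1\geq3$. Hence $H^2(F_k\otimes K_k)$ is spanned by $\mathrm{id}$. The class of $\kappa_k$ is nonzero by (1).
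\end{proof}

\subsection{Leading terms}

For a small real function $\phi$ of $(z,\Real w)$, let $M_\phi=\{\rho=\phi\}$ with the contact form $\theta_{M_\phi}$. Identify $M_\phi$ with $\bH$ by these coordinates. A natural form then has a Taylor expansion in the jets of $\phi$. The degree of its first nonzero term is its \emph{order}, and that term is its \emph{leading term}. By analyticity, dilations, and the realization of jets in Section~\ref{sec:bg}, a natural form with no nonzero term vanishes identically.

Let $\mV'\subset\mM_1$ be the annihilator of the trivial elements $(\xi+\bar\eta)\rho$ with $\Div\xi=\Div\bar\eta=0$. Thus $\mV_1\subset\mV'$. The elements of $\fg$ satisfying these two equations form the subalgebra $\fa=\fg_-\oplus\fsl_n$. Consider the exact sequence
\[ 0\to\fa\to\mO_1\oplus\overline{\mO}_1\to\mE_1\oplus\mO_0\oplus\overline{\mO}_0,\qquad(\xi,\bar\eta)\mapsto\bigl((\xi+\bar\eta)\rho,\Div\xi,\Div\bar\eta\bigr). \]
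Its dual is a complex of $(\fg_-,G_0)$-modules
\[ K'=\bigl[\mM_1\oplus\mX_0\oplus\mY_0\to\mX_1\oplus\mY_1\to\fa^\ast\bigr]. \]
Since $\Div$ is surjective, projection to $\mM_1$ identifies $H^0(K')$ with $\mV'$. So $K'$ resolves $\mV'$. There is an evident map $K_1\to K'$, given in degree two by restriction from $\fg$ to $\fa$.

\begin{lemma}
\label{lem:leading}
The module $\mV'$ is generated under $\fg_-$ by the linearizations $\dot S$, $\dot A_{\alpha\beta}$, $\dot A_{\bar\alpha\bar\beta}$, and $\dot P$. The terms of degree $j$ of the natural $m$-forms of order at least $j$ are exactly the elements of $C^m(\fg_-;\Sym^j\mV')^{G_0}$. The same holds for natural forms depending linearly on the restriction of a holomorphic function, with $\Sym^j\mV'\otimes\mX_0$ in place of $\Sym^j\mV'$.
\end{lemma}

\begin{proof}
A leading term of degree $j$ is invariant under Heisenberg translations, unitary maps, and dilations. The flow of a divergence-free field $\xi$ preserves the contact forms $\theta_M$ and changes $\phi$ at the rate $(\xi+\bar\xi)\rho+O(\phi)$. The part of degree $j-1$ of the resulting identity says that the leading term has coefficients in $\Sym^j\mV'$.

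Suppose that the four linearizations vanish identically on $\phi\in\mE_1$. The tensor $\dot S$ is a nonzero multiple of the trace-free part of $\phi_{\alpha\bar\beta\gamma\bar\sigma}$~\cite{CM}. So $\phi=(\xi+\bar\eta)\rho$ by Lemma~\ref{lem:V}. This deformation rescales $\theta$ at the rate $\Upsilon=(f+\bar g)/(n+2)$, where $f=\Div\xi$ and $\bar g=\Div\bar\eta$. By the transformation laws in~\cite{Le},
\begin{equation}
\label{eqn:gauge}
 \dot S=0,\quad\dot A_{\alpha\beta}=i\Upsilon_{\alpha\beta},\quad\dot A_{\bar\alpha\bar\beta}=-i\Upsilon_{\bar\alpha\bar\beta},\quad\dot P=-\tfrac12\Delta_b\Upsilon .
\end{equation}
These vanish exactly when $f$ and $\bar g$ are affine and $f_w=\bar g_{\bar w}$. Such pairs form a space of dimension $2n+3=\dim\fg/\fa$, so they all come from $\fg$. After subtracting an element of $\fg$ from $\xi+\bar\eta$, we have $f=\bar g=0$. This proves the first claim.

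Finally, $\mX_0$ is spanned by the covariant derivatives of the function. Since $G_0$ is reductive, every invariant cochain comes from an invariant polynomial in the formal derivatives of the generators. By Weyl's invariant theory this polynomial is a combination of contractions, and so it defines a natural form.
\end{proof}

The four generators have bidegrees $(1,1)$, $(2,0)$, $(0,2)$, and $(1,1)$, while $\Lambda^m\fg_-$ has total degree at most $m+1$. Hence a nonzero natural $m$-form has order at most $(m+1)/2$.

\section{Closed natural forms}
\label{sec:closed}

The following computation plays the role which Gilkey's characterization of the Pontryagin forms~\cite{Gi} plays in Riemannian geometry.

\begin{proposition}
\label{prop:closed}
Let $0\leq j\leq n$.
\begin{enumerate}
\item For $m\leq2n$, the space $H^m(\fg_-;\mV'^{\otimes j})^{G_0}$ is $((\fsl_n^\ast)^{\otimes j})^{GL_n}$ if $m=2j$, and is zero otherwise. For $j=n$, the term of degree $n$ of $\xi^\Phi$ corresponds to a fixed nonzero multiple of $\Phi|_{\fsl_n}$.
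\item The space $H^m(\fg_-;\mV'^{\otimes j}\otimes\mX_0)^{G_0}$ is zero for $m\leq2n$. For $m=2n+1$ it embeds in $H^{2n+1}(\fg_-;\mM_1^{\otimes j}\otimes\mX_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the resolutions $K'^{\otimes j}$ and $K'^{\otimes j}\otimes\mX_0$. We claim that their holomorphic terms contribute no $G_0$-invariant cohomology in degrees at most $2n+1$. The same then holds for antiholomorphic terms.

Consider a holomorphic term which takes $a$ factors $\mX_0$, $b$ factors $\mX_1$, and $l$ factors $\fa^\ast$ from $K'^{\otimes j}$. Then $a+b+l=j$, and the term lies in degree $b+2l$. By (C3), its cohomology in degree $n+1+q$ is
\[ H^q\bigl(\fv;\Lambda^{n+1}\fu^\ast\otimes B\otimes(\fa^\ast)^{\otimes l}\bigr), \]
where the $\fl$-module $B$ is a tensor product of at most $a+b$ copies of $\Sym\fu$ and some copies of $\fu^\ast$. We must show that this has no invariants when
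\begin{equation}
\label{eqn:range}
 q+b+2l\leq n .
\end{equation}
After filtering $(\fa^\ast)^{\otimes l}$ by degree, we may assume that $\fv$ acts trivially on it.

Let $\mu_1\geq\dotsb\geq\mu_{n+1}$ be the highest weight of a simple summand $B_\mu$ of $\Lambda^{n+1}\fu^\ast\otimes B$, where $\fu$ is the standard representation. By Pieri's rule, $\mu_i<0$ for $i>a+b$. By Kostant's theorem, $H^q(\fv;B_\mu)$ is the simple $GL_1\times GL_n$-module of highest weight
\begin{equation}
\label{eqn:kostant}
 (\mu_{q+1}-q\,;\ \mu_1+1,\dotsc,\mu_q+1,\mu_{q+2},\dotsc,\mu_{n+1}).
\end{equation}
Its $GL_n$-part has at least $n+1-\max(q+1,a+b)$ negative entries. On the other hand, each highest weight of $GL_n$ in $(\fa^\ast)^{\otimes l}$ has at most $l$ positive entries. An invariant can thus exist only if $a+b+l\geq n+1$ or $q+l\geq n$. The first alternative contradicts $j\leq n$. The second, with~\eqref{eqn:range}, gives $l=0$ and $q=n$. Then~\eqref{eqn:kostant} must vanish, so $\mu_1=-1$ and $\mu_{n+1}=n$, which is impossible. This proves the claim.

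By (C4), free terms contribute only in degrees at least $2n+1$. The one finite term is $(\fa^\ast)^{\otimes j}$, in degree $2j$ of the first resolution. Since $\fa^\ast$ has nonpositive degrees, its only invariant cochains are the $0$-cochains $((\fsl_n^\ast)^{\otimes j})^{GL_n}$. This gives the groups in (1) and the vanishing in (2). By~\eqref{eqn:chern}, the term of degree $n$ of $\xi^\Phi$ is cohomologous to a nonzero multiple of $\Phi(\kappa_1)$. Lemma~\ref{lem:kappa}(2) and the map $K_1\to K'$ now complete (1).

In degree $2n+1$, the space in (2) embeds in the sum of the $\fg_-$-coinvariants of the free terms $B_1\otimes\dotsm\otimes B_j\otimes\mX_0$ with $B_i\in\{\mM_1,\mX_0,\mY_0\}$. These coinvariants are the $\fv$-coinvariants of $B_1\otimes\dotsm\otimes B_j$. Some factor, say $B_1$, is $\mM_1$ or $\mY_0$, and is therefore free over $\bC[\fv,T]$. The coinvariants are then isomorphic to $(B_1/\fv B_1)\otimes B_2\otimes\dotsm\otimes B_j$. In particular $T$, acting on any single factor, is injective on them.

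Let $v\in\mV'$ have components $v,v_X,v_Y$ in $K'$. Testing against $\xi=g\,\partial_w$ shows that the restriction of $v$ to holomorphic functions is a fixed nonzero multiple of $Tv_X$. The conjugate statement holds for $v_Y$. So if a class vanishes in the term with all $B_i=\mM_1$, its image in any other free term is killed by a product of such operators $T$. That image is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xi}]
Suppose that $\xi^\Phi=d\gamma$. The form $\xi^\Phi$ has order at least $n$. If $\gamma$ has order less than $n$, its leading term is closed. It is then exact by Proposition~\ref{prop:closed}(1), because $2n-1$ is odd. By Lemma~\ref{lem:leading}, we can raise the order of $\gamma$ by subtracting the derivative of a natural form. So we may assume that $\gamma$ has order at least $n$. Then the term of degree $n$ of $\xi^\Phi$ is exact, and Proposition~\ref{prop:closed}(1) gives $\Phi|_{\fsl_n}=0$.
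\end{proof}

We next describe the leading terms which are orthogonal to $\mP$.

\begin{corollary}
\label{cor:null}
Let $1\leq j\leq n$ and let $N\in\Sym^j\mV'$, with $N\vol$ invariant under $G_0$. Suppose that $\int_\bH uN(\phi)\vol=0$ for all compactly supported $\phi$ and all pluriharmonic polynomials $u$. Then $N$ is the term of degree $j$ of an invariant of order at least $j$ of the form
\[ \nabla^\alpha X_\alpha^\Phi+\nabla^\alpha\nabla^{\bar\beta}E_{\alpha\bar\beta}, \]
where $E_{\alpha\bar\beta}$ is natural and trace-free and $\Phi$ may have complex coefficients.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:closed}(2), the class of $uN$, with $u$ holomorphic, vanishes in the $\fg_-$-coinvariants of $\Sym^j\mV'\otimes\mX_0$. That is, $N\in\fv\Sym^j\mV'$. Together with the conjugate statement, this gives
\[ N=\nabla^\alpha Y_\alpha=\nabla^{\bar\beta}Y'_{\bar\beta} \]
with $G_0$-equivariant $Y$ and $Y'$ whose components lie in $\Sym^j\mV'$. Hence the form $\theta\wedge(Y_\alpha\theta^\alpha+Y'_{\bar\beta}\theta^{\bar\beta})\wedge d\theta^{n-1}$ is closed. By Proposition~\ref{prop:closed}(1), it equals $\dot\xi^\Phi+d\eta$. Here the dot denotes the term of degree $n$, and $\Phi=0$ unless $j=n$.

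Since $2n-1>n$, the Lefschetz decomposition gives $\eta\equiv d\theta\wedge\nu$ modulo $\theta$ for some $\nu$. As in Rumin's construction~\cite{Ru}, we subtract $d(\theta\wedge\nu)$ and so assume that $\eta=\theta\wedge\sigma$ with $\sigma$ horizontal. Then $d\theta\wedge\sigma=0$, because $d\eta\equiv0$ modulo $\theta$. This says that $\eta$ is the contraction of $\mathrm{vol}$ with a trace-free horizontal bivector. Therefore
\[ Y_\alpha=\dot X_\alpha^\Phi+\nabla^{\bar\beta}E_{\alpha\bar\beta}+\nabla^\beta E_{\alpha\beta} \]
with $E_{\alpha\bar\beta}$ trace-free and $E_{\alpha\beta}$ skew. On $\bH$ we have $\nabla^\alpha\nabla^\beta E_{\alpha\beta}=0$. Lifting $E_{\alpha\bar\beta}$ by Lemma~\ref{lem:leading} and taking the trace-free part completes the proof.
\end{proof}

\section{Invariant functionals on the flat model}
\label{sec:functionals}

In this section we prove the linearized form of Theorem~\ref{thm:classify}.

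\begin{proposition}
\label{prop:flat}
Let $2\leq j\leq n$. For compactly supported normal fields $\phi_i$ and pluriharmonic polynomials $u$, let
\[ L(\phi_1,\dotsc,\phi_j;u)=\int_\bH\phi_1\,\fE(\phi_2,\dotsc,\phi_j;u), \]
where $\fE$ is a $\fg$-equivariant multilinear differential operator with values in conormal-valued top forms. Suppose that $L$ is symmetric in the $\phi_i$ and that $\fE$ vanishes when one of $\phi_2,\dotsc,\phi_j$ is trivial. Then there is a $W\in\Sym^j\mV_1$ such that $W\vol$ is $\fp$-invariant and
\[ L=\int_\bH uW(\phi_1,\dotsc,\phi_j)\vol . \]
\end{proposition}

\begin{proof}
Set $s=j+1$. The complex $\sK=K_1^{\otimes j}\otimes K_0$ resolves $\sV=\mV_1^{\otimes j}\otimes\mV_0$. Let $\sF$ be its finite term, which lies in degree $2s$, and let $\Inv$ be the space of $\fg$-invariants in that term. Let $\sD_X$ be the subcomplex formed by $\sF$ and the holomorphic terms. Define $\sD_Y$ in the same way from the antiholomorphic terms. Put $\sD=\sD_X+\sD_Y$ and $\sQ=\sK/\sD$, so that $\sQ$ consists of the free terms. We will show that $H^{2n+2}(\sQ)=0$.

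\begin{step}
The map $H^m(\fg,\fl;\sF)\to H^m(\fg,\fl;\sD_X)$ is bijective for $m\leq2n+1$ and injective for $m=2n+2$. Its target vanishes for $m>2n+2$.
\end{step}

A holomorphic term is induced from a $\fq$-module $B$. As an $\fl$-module, $B$ is a summand of a product of $s$ copies of $\Sym\fu$ and some copies of $\fu^\ast$. By (C3), the cohomology of the term in degree $n+1+q$ is a subquotient of
\[ \Hom_\fl(\Lambda^{n+1}\fu\otimes\Lambda^q\fu^-,B)=\Hom_\fl(\Lambda^{n+1-q}\fu,B). \]
By Pieri's rule this vanishes unless $n+1-q\leq s$. The term lies in degree at least $s$ of the complex, so it contributes only in degrees at least $2n+2$. This proves the first sentence.

The complex $\sD_X$ is quasi-isomorphic to the tensor product of the $s$ kernels of the maps $\mX_k\to F_k^\ast$, placed in degree $s$. On each kernel the first component of the bidegree is at least one. An $\fl$-equivariant cochain on $\Lambda^p\fu\otimes\Lambda^q\fu^-$ with values in the product therefore vanishes unless $p-q\geq s$. In that case $p+q+s\leq2p\leq2n+2$. This proves the second sentence.

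\begin{step}
$H^{2n+3}(\sD)=0$.
\end{step}

By Step~1, (C1), and (C2), the groups $H^\ast(\sD_X)$ and $H^\ast(\sD_Y)$ vanish in odd degrees. The Mayer--Vietoris sequence identifies $H^{2n+3}(\sD)$ with the kernel of
\[ H^{2n+4}(\sF)\to H^{2n+4}(\sD_X)\oplus H^{2n+4}(\sD_Y). \]
Write an element of this kernel as $\sum_{a+b=l}x^ay^b\Psi_{ab}$, where $\Psi_{ab}\in\Inv$ and $l=n+2-s$. Note that $1\leq l\leq n$. By (C2), each $x^a\Psi_{ab}$ vanishes in $H^{2a+2s}(\fg,\fl;\sD_X)$. If $b\geq1$, then $2a+2s\leq2n+2$, and Step~1 gives $\Psi_{ab}=0$. The conjugate argument applies if $a\geq1$. Since $l\geq1$, the kernel is zero.

\begin{step}
The map $H^{2n+2}(\sF)\to H^{2n+2}(\sK)=H^{2n+2}(\sV)$ is surjective.
\end{step}

Cochains in $C^\ast(\fg,\fg_0;\sV)$ take values in bidegrees at most $(n+1,n+1)$. Each of the $s\geq2$ factors of $\sV$ has bidegree at least $(1,1)$, so only bidegrees at most $(n,n)$ of each factor occur. By Lemma~\ref{lem:V}, the pairing $(\alpha,\beta)\mapsto\langle\alpha\wedge\beta^\tau\rangle$ between cochains of complementary degrees is perfect. It is compatible with the differential of this finite-dimensional complex. We obtain a perfect pairing
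\[ H^{2n}(\sV)\times H^{2n+2}(\sV)\to H^{4n+2}(\bC)=\bC . \]

For $\Psi\in\Inv$, let $\Psi(\kappa)\in H^{2s}(\sV)$ be the result of applying $\Psi$ to the cup product of $j$ copies of $\kappa_1$ and one copy of $\kappa_0$. By Lemma~\ref{lem:kappa}(2), the image of $H^\ast(\sF)$ is spanned by the classes $c\,\Psi(\kappa)$ with $c\in H^\ast(\bC)$. By (C2), (C4), and the proof of Step~1, we have $H^{2n}(\sK/\sF)=0$. Thus every class in $H^{2n}(\sV)$ has the form
\[ \alpha=\sum_{a+b=n-s}x^ay^b\,\Psi_{ab}(\kappa), \]
where the sum is empty if $s=n+1$.

Suppose that $\alpha$ is orthogonal to the image of $H^{2n+2}(\sF)$. Lemma~\ref{lem:kappa}(1) gives
\[ \langle\Psi(\kappa)\wedge\Psi'(\kappa)^\tau\rangle=(\Psi,\Psi')\,(xy)^s . \]
Here $(\cdot,\cdot)$ is the restriction to $\Inv$ of a nondegenerate invariant pairing between $\sF$ and $\sF^\tau$, so it is nondegenerate by complete reducibility. Poincar\'e duality in $H^\ast(\bC)$ now yields
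\[ \sum_{a+b=n-s}(\Psi_{ab},\Psi')\,x^{a+s}y^{b+s}=0\quad\text{for all }\Psi'\in\Inv . \]
All exponents are at most $n$, so these monomials are independent by (C1). Hence $\alpha=0$, which proves surjectivity.

\begin{step}
Construct $W$.
\end{step}

Steps~2 and~3 and the long exact sequence of $\sD\to\sK\to\sQ$ give $H^{2n+2}(\sQ)=0$. By (C4), the terms of $\sQ$ have no cohomology below degree $2n+1$. The spectral sequence of $\sQ$ therefore shows that
\begin{equation}
\label{eqn:exact}
 H^{2n+1}(\sQ^0)\to H^{2n+1}(\sQ^1)\to H^{2n+1}(\sQ^2)
\end{equation}
is exact.

The top form $\phi_1\fE$ is $\fg$-equivariant. Restricting it to holomorphic and antiholomorphic $u$ gives a class
\[ [L]\in H^{2n+1}\bigl(\mM_1^{\otimes j}\otimes(\mX_0\oplus\mY_0)\bigr)\subset H^{2n+1}(\sQ^1). \]
By (C4), its image in $H^{2n+1}(\sQ^2)$ can be computed modulo integration by parts. The component in $\mM_1^{\otimes j}\otimes F_0^\ast$ vanishes because the two restrictions agree at $u=1$. The other components are obtained by taking one $\phi_i$ to be trivial. They vanish by hypothesis if $i\geq2$, and by symmetry if $i=1$.

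By~\eqref{eqn:exact}, the class $[L]$ comes from $H^{2n+1}(\mM_1^{\otimes j}\otimes\mM_0)$. By (C3), this group consists of the classes of $uW\vol$, where $W\in\mM_1^{\otimes j}$ and $W\vol$ is $\fp$-invariant. The class $[L]$ has no component in the terms of $\sQ^1$ which contain $\mM_0$. Applying (C3) to these terms shows that $W$ vanishes whenever one argument is trivial, so $W\in\mV_1^{\otimes j}$. The remaining components give $L=\int uW\vol$. Finally, symmetrize $W$.
\end{proof}

\section{The classification of local secondary invariants}
\label{sec:classify}

We first turn the global hypothesis into a statement about leading terms.

\begin{lemma}
\label{lem:localize}
Let $J$ be a local secondary invariant of weight $-n-1$ and order $j\geq1$, with polarized leading term $\dot J$. Then
\[ L(\phi_1,\dotsc,\phi_j;u):=\int_\bH u\dot J(\phi_1,\dotsc,\phi_j)\vol=\int_\bH\phi_1\,\fE(\phi_2,\dotsc,\phi_j;u), \]
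where $\fE$ is $\fg$-equivariant and vanishes when one of $\phi_2,\dotsc,\phi_j$ is trivial.
\end{lemma}

\begin{proof}
Let $M\subset\bC^{n+1}$ be a germ of a strictly pseudoconvex hypersurface, and let $u$ and $\Upsilon$ be pluriharmonic germs on $\bC^{n+1}$. Let $\fE(M,u,\Upsilon)$ be the Euler--Lagrange expression, under deformations of $M$, of the form $uJ\vol$ computed with $e^\Upsilon\theta_M$. Its value at a point depends on finite jets of the data.

If $M$ is strongly convex, these jets are realized by a closed strongly convex hypersurface and pluriharmonic polynomials. The hypothesis on $J$ applies to all nearby closed hypersurfaces, so $\fE(M,u,\Upsilon)$ does not depend on $\Upsilon$. A local biholomorphism changes $\theta_M$ only by the exponential of a pluriharmonic function, and every $M$ is locally equivalent to a strongly convex germ. Hence $\fE(M,u,\Upsilon)=\fE(M,u)$ for every $M$, and this expression is invariant under local biholomorphisms.

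The Taylor expansion of $\fE(M_\phi,u)$ has no terms of degree less than $j-1$. Its term of degree $j-1$ is the Euler--Lagrange expression of $u\dot J\vol$, namely $j\fE(\phi,\dotsc,\phi;u)$. Differentiate the invariance of $\fE(M,u)$ along the flow of a holomorphic field $\xi$. For $j\geq2$, the part of degree $j-2$ of the resulting identity says that $\fE$ kills $(\xi+\bar\xi)\rho$. If $\xi+\bar\xi$ is tangent to $\bH$, the part of degree $j-1$ says that $\fE$ is equivariant. Complex linearity finishes the proof.
\end{proof}

Proposition~\ref{prop:flat} does not cover the largest possible order, which we treat directly.

\begin{lemma}
\label{lem:top}
A local secondary invariant of weight $-n-1$ and order $n+1$ is a linear combination of complete contractions of the Chern tensor.
\end{lemma}

\begin{proof}
For degree reasons, the leading term is an invariant polynomial $\Pi$ of degree $n+1$ in $\dot S$, $\dot A_{\alpha\beta}$, $\dot A_{\bar\alpha\bar\beta}$, and $\dot P$. These four span inequivalent simple $GL_n$-modules, so they are independent variables. Let $\Pi^{\alpha\beta}$ and $\Pi_P$ be the partial derivatives with respect to $\dot A_{\alpha\beta}$ and $\dot P$.

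Apply Lemma~\ref{lem:localize} with $u=\bar g$ antiholomorphic and one argument equal to $\xi\rho$, where $\Div\xi=f$. Take the other arguments equal to a compactly supported $\phi$. Equation~\eqref{eqn:gauge} and integration by parts give
\[ \int_\bH\bar g\,\bigl(f\,\nabla_\alpha\nabla_\beta\Pi^{\alpha\beta}+c\,f_w\Pi_P\bigr)\vol=0 \]
for all holomorphic polynomials $f,g$, with a constant $c\neq0$. Write $\rho=\sum f_i\bar g_i$ with $f_i,g_i$ holomorphic. Replace $(f,g)$ by $(ff_i,gg_i)$ and sum over $i$. Since $\rho|_\bH=0$ and $\rho_w$ is a nonzero constant, we obtain $\int f\bar g\,\Pi_P\vol=0$. By the Weierstrass approximation theorem, $\Pi_P=0$. The same theorem then gives
\begin{equation}
\label{eqn:double}
 \nabla_\alpha\nabla_\beta\Pi^{\alpha\beta}=0 .
\end{equation}

The components $\nabla_\alpha\nabla_\beta\dot A_{\bar\mu\bar\nu}$ satisfy no linear relations beyond symmetry in each pair of indices. To see this, it suffices to check that their three inequivalent simple parts are nonzero. The double trace is nonzero by~\eqref{eqn:gauge} with $\Upsilon=\bar w^2$. Hence all components of $\dot A_{\bar\mu\bar\nu}$ and $\nabla^{\bar\mu}\dot A_{\bar\mu\bar\nu}$ are nonzero. Since $\mM_1\cong U(\fg_-)$ has no zero divisors, $\nabla_1\nabla^{\bar\mu}\dot A_{\bar\mu\bar2}$ and $\nabla_1\nabla_1\dot A_{\bar2\bar2}$ are nonzero. These lie in the other two parts.

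The terms of~\eqref{eqn:double} containing a factor from $\mV'$ of bidegree $(2,2)$ are
\[ \frac{\partial^2\Pi}{\partial\dot A_{\alpha\beta}\,\partial\dot A_{\bar\mu\bar\nu}}\,\nabla_\alpha\nabla_\beta\dot A_{\bar\mu\bar\nu} . \]
So all these mixed derivatives of $\Pi$ vanish. By bidegree, each monomial of $\Pi$ has equally many factors $\dot A_{\alpha\beta}$ and $\dot A_{\bar\mu\bar\nu}$. Therefore $\Pi$ depends only on $\dot S$. The given invariant minus $\Pi(S)$ has order greater than $n+1$, and so vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
If $E_{\alpha\bar\beta}$ is trace-free, then $\nabla^\alpha\nabla^{\bar\beta}E_{\alpha\bar\beta}$ is orthogonal to $\mP$, by integration by parts and Lee's characterization. Thus every invariant of the form
\begin{equation}
\label{eqn:form}
 W+\nabla^\alpha\nabla^{\bar\beta}E_{\alpha\bar\beta}
\end{equation}
is a local secondary invariant. For now we allow $W$ and $E$ to be complex.

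Conversely, let $J$ be a nonzero local secondary invariant of order $j$. It vanishes on $\bH$, so $1\leq j\leq n+1$. Suppose that $j\leq n$, and let $L$ and $\fE$ be as in Lemma~\ref{lem:localize}. We claim that there is a local CR invariant of order at least $j$ whose term $\dot W$ of degree $j$ satisfies $L=\int u\dot W\vol$.

If $j=1$, then $\fE$ restricted to holomorphic $u$ is a primary element of $\mX_0$ of bidegree $(n+2,n+2)$. It is therefore a multiple of $\partial_w^{n+2}$. The element of $\fp_+$ with holomorphic part $w\,\partial_{z^1}$ does not annihilate $\partial_w^{n+2}$, so this multiple is zero. The same holds for antiholomorphic $u$. Thus $L=0$ and the claim holds.

If $2\leq j\leq n$, let $\dot W\in\Sym^j\mV_1$ be given by Proposition~\ref{prop:flat}. The linear functionals on $\mR$ are spanned by the trace-free components corresponding to~\eqref{eqn:basis}, since the defining relations of $\mR$ eliminate traces and the index $0$. Hence $R^{p,q}=\partial^p\bar\partial^q\tilde\phi(e_0)$ identifies these functionals $\fp$-equivariantly with $\mV_1$ in bidegrees at most $(n+1,n+1)$. By Theorem~\ref{thm:BEG}, $\dot W$ is a combination of complete contractions with $j$ factors. The same contractions of the ambient curvature give the required local CR invariant. This proves the claim.

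Corollary~\ref{cor:null} now applies to $\dot J-\dot W$. Since $\nabla^\alpha X_\alpha^\Phi$ is a local CR invariant, we can subtract from $J$ an invariant of the form~\eqref{eqn:form} so as to raise its order. The difference is again a local secondary invariant. After at most $n$ such steps it is zero or has order $n+1$. In the latter case it is a local CR invariant by Lemma~\ref{lem:top}.

Hence $J$ has the form~\eqref{eqn:form}. The trace-free parts of $u_{\alpha\bar\beta}$ and $u_{\bar\beta\alpha}$ agree for every function $u$, so the two divergences of a trace-free tensor commute. Taking real parts therefore replaces $E$ by its Hermitian part.
\end{proof}

\section{Counterexamples to the weak Hirachi conjecture}
\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We saw in Section~\ref{sec:bg} that (2) implies (3), and (3) clearly implies (1).

Assume (1). Take the part of weight $-n-1$ and apply Theorem~\ref{thm:classify}. We obtain a local CR invariant $W$ and a natural $2n$-form $\eta$ such that
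\[ \mI_\Phi^\prime\vol=cQ^\prime\vol+W\vol+d\eta \]
on pseudo-Einstein manifolds. On the round sphere $\mI_\Phi^\prime$ and $W$ vanish, while $\int Q^\prime\vol\neq0$~\cite{CG}. Hence $c=0$.

Differentiate this identity along $e^{t\Upsilon}\theta$ with $\Upsilon\in\mP$. By~\eqref{eqn:transform},
\[ 2\Real X_\alpha^\Phi\Upsilon^\alpha\vol=d\bigl(\beta(\Upsilon)\bigr), \]
where $\beta$, the conformal linearization of $\eta$, is a natural linear differential operator. Since $\eta$ is unchanged by constant rescalings, $\beta(1)=0$. By complex linearity, $X_{\bar\alpha}^\Phi f^{\bar\alpha}\vol=d(\beta(f))$ for every local CR function $f$. As $\xi^\Phi$ is closed, there is a constant $c'$ such that
\[ d(f\xi^\Phi)=df\wedge\xi^\Phi=c'X_{\bar\alpha}^\Phi f^{\bar\alpha}\vol . \]
Therefore the natural $2n$-form $f\xi^\Phi-c'\beta(f)$ is closed for every local CR function $f$.

If this form is nonzero, it has order $j\leq n$ and its leading term is a cocycle in $C^{2n}(\fg_-;\Sym^j\mV'\otimes\mX_0)^{G_0}$. By Proposition~\ref{prop:closed}(2) and Lemma~\ref{lem:leading}, we can raise its order by subtracting the derivative of a natural form linear in $f$. After finitely many steps we reach
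\[ f\xi^\Phi-c'\beta(f)=d\bigl(\gamma(f)\bigr) \]
with $\gamma$ natural. Setting $f=1$ gives $\xi^\Phi=d(\gamma(1))$. Theorem~\ref{thm:xi} now yields (2).

Finally, $\Phi(A)=\tr A^n$ is not divisible by $\tr A$ when $n\geq2$, and $\mI_\Phi^\prime$ integrates to a secondary CR invariant. So Conjecture~\ref{conj:weak} fails.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

By Theorem~\ref{thm:classify}, an invariant of weight $-n-1$ has a decomposition~\eqref{eqn:weak} on pseudo-Einstein manifolds if and only if it has one there of the form originally proposed by Hirachi. It makes no difference whether these identities are required on all pseudo-Einstein manifolds or only on closed ones. Indeed, as in the proof of Lemma~\ref{lem:localize}, every finite jet of a pseudo-Einstein structure occurs on a closed convex hypersurface.

Case and Takeuchi~\cite[Section~9]{CT} suggested a way to correct $\mI_\Phi^\prime$ by a divergence. It starts from a trace-free Hermitian tensor with $\nabla^{\bar\beta}\omega_{\alpha\bar\beta}=X_\alpha^\Phi$, and they doubted that such a tensor could be natural. Theorem~\ref{thm:xi} confirms this whenever $\mI_\Phi^\prime\neq0$. Otherwise a constant multiple of $i\omega_{\alpha\bar\beta}\,\theta\wedge\theta^\alpha\wedge\theta^{\bar\beta}\wedge d\theta^{n-2}$ would be a natural primitive of $\xi^\Phi$. Our results concern natural invariants only, and they leave open whether a canonical nonlocal correction exists.

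\end{document}
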